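# The joint diffusive–mean field limit at every temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Delgadino, Gvalani and Pavliotis computed the two iterated limits $N\to\infty$ and $\varepsilon\to0$ for weakly interacting diffusions with periodic potentials. They assumed a relaxation rate for one order and a unique free energy minimiser for the other. We prove a homogenisation estimate with error $O(\varepsilon+N^{-1/4})$ that holds for all $\varepsilon$ and $N$, all initial conditions and all temperatures, with neither assumption. The exponent $1/4$ improves to any exponent below $1/2$ if the steady states are nondegenerate. We deduce a necessary and sufficient condition for the limits to commute, and show that it is equivalent to the existence of the joint limit. In the known non-commuting example and in the Kuramoto model, we find the limit along every path $(\varepsilon,N)\to(0,\infty)$. The main tool is a Łojasiewicz inequality for the $N$-particle law that remains valid in the presence of phase transitions.

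## 1. Introduction

### 1.1 Setting

Let $V,W\in C^\infty(\mathbb T^d)$, with $W$ even. Consider $N$ particles in $\mathbb R^d$ solving
$$dX^i_t=-\nabla(V+W*\mu_t)(X_t^i)\,dt+\sqrt2\,dB^i_t,\qquad \mu_t=\frac1N\sum_j\delta_{X^j_t \bmod \mathbb Z^d}.\tag{1}$$
The initial condition is independent of the Brownian motions and otherwise arbitrary. An inverse temperature $\beta$ is absorbed by replacing $(V,W)$ with $(\beta V,\beta W)$ and rescaling time. We study
$$\rho^{\varepsilon,N}_t=\frac1N\sum_i\delta_{\varepsilon X^i_{t/\varepsilon^2}}.$$
For exchangeable particles, convergence in law of $\rho_t^{\varepsilon,N}$ is the notion of convergence used in [1].

For a measure or distribution $m$ on $\mathbb T^d$, put
$$U_m=V+W*m,\qquad Z_m=\int e^{-U_m},\qquad \pi_m=\frac{e^{-U_m}}{Z_m},\qquad L_m=\Delta-\nabla U_m\cdot\nabla .$$
Let $\chi(\cdot,m):\mathbb T^d\to\mathbb R^d$ be the mean-zero solution of $L_m\chi=\nabla U_m$, and let $\sigma=\mathrm{Id}+\nabla\chi$. The effective diffusivity of the frozen potential $U_m$ is
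$$A(m)=\int\sigma\sigma^T d\pi_m=\int\sigma\,d\pi_m=\mathrm{Id}-\int\nabla\chi\nabla\chi^Td\pi_m .\tag{2}$$
The mean field equation on $\mathcal P=\mathcal P(\mathbb T^d)$ and its free energy are
$$\partial_t\nu=\Delta\nu+\operatorname{div}(\nu\nabla U_\nu),\qquad F(\nu)=\int\nu\log\nu+\langle\nu,V+\tfrac12W*\nu\rangle.\tag{3}$$
The set of steady states is $\mathcal S=\{\nu:\nu=\pi_\nu\}$. It is nonempty and compact. A steady state is *nondegenerate* if the derivative of $m\mapsto m-\pi_m$ is invertible there.

### 1.2 Previous results

Delgadino, Gvalani and Pavliotis [1, §§1.7–1.9] proved the following.

- If $N\to\infty$ first, the limit is the heat flow with diffusivity $A(\nu^*)$. They assume that the solutions $\nu^\varepsilon$ of (3) satisfy $\sup_\varepsilon W_2^2(\nu^\varepsilon_t,\nu^*)\le Ct^{-p}$ with $p>1$. This is their hypothesis (A1).
- If $\varepsilon\to0$ first, the limit is the heat flow with diffusivity $A(\nu^{\min})$. They assume that $F$ has a unique minimiser $\nu^{\min}$, or that the Gibbs measures are chaotic. This excludes the supercritical Kuramoto model, for which they expect the result to remain true.
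- The limits commute at sufficiently high temperature. For $V=0$ and a fixed microscopic initial law, they commute up to the phase transition. In one explicit example they do not commute.

These results give no rates and concern only iterated limits. Gastaldello, Pavliotis, Stoltz and Vaes [2] recently extended the comparison of the two orders of limits to kinetic Langevin dynamics.

Related problems are treated in [3, 4, 5], including simultaneous limits in [4]. There the interaction acts on the macroscopic scale. In (1) it acts on the microscopic scale, so the fast variable is the whole $N$-particle system, whose mixing time can be exponential in $N$. I know of no earlier homogenisation estimate for (1) that is uniform in $N$ in the presence of phase transitions.

### 1.3 New results

We metrise weak convergence of probability measures on $\mathbb R^d$ through characteristic functions:
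$$\mathsf d(\rho,\rho')=\int_{\mathbb R^d}|\hat\rho(\xi)-\hat\rho'(\xi)|\,(1+|\xi|)^{-d-5}d\xi .$$
Write $\mathcal N(Q)$ for the centred Gaussian law with covariance $Q$. Convolution does not increase $\mathsf d$, and $\mathsf d(\mathcal N(Q),\mathcal N(Q'))\le C|Q-Q'|$. Define the random matrix
$$\Sigma_t=\int_0^tA(\mu_{u/\varepsilon^2})\,du .$$

**Theorem 1 (uniform homogenisation).** There are $\kappa\in(\frac14,\frac12)$ and $\omega\in(0,1]$, depending only on $V,W$, with the following property. For each $T$ there is $C$ such that, for all $N\ge1$, all $\varepsilon\in(0,1]$ and all initial conditions:

(a) We have
$$\mathbb E\sup_{t\le T}\mathsf d\big(\rho^{\varepsilon,N}_t,\ \rho^{\varepsilon,N}_0*\mathcal N(2\Sigma_t)\big)\le C(\varepsilon+N^{-\kappa}).$$

(b) There are continuous martingales $M^i$, with $M^i_0=0$ and $[M^i,M^j]=0$ for $i\ne j$, such that
$$\mathbb E\sup_{t\le T}\Big(|\varepsilon X^i_{t/\varepsilon^2}-\varepsilon X_0^i-M^i_t|+|[M^i]_t-2\Sigma_t|\Big)\le C(\varepsilon+N^{-\kappa}).$$

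(c) We have
$$\mathbb E\int_0^T\operatorname{dist}\big(A(\mu_{t/\varepsilon^2}),A(\mathcal S)\big)\,dt\le C(\varepsilon+N^{-1/2})^\omega .$$

If all steady states are nondegenerate, one can take $\omega=1$ and any $\kappa<\frac12$.

No exponent $\kappa>\frac12$ is possible in (a), because of the sampling error already present when $V=W=0$.

We next remove the hypotheses from both main theorems of [1]. By *i.i.d. data $\varrho$* we mean that the $X_0^i$ are independent with law $\varrho$. In that case $\nu_t$ denotes the solution of (3) starting from $\varrho \bmod\mathbb Z^d$, and $\rho^\varepsilon_t=\lim_N\rho_t^{\varepsilon,N}$.

Let $\mathbb G_N$ be the invariant Gibbs measure of (1) on $\mathbb T^{dN}$, and let $\bar A_N$ be the mean of $A(\mu_0)$ when $X_0\sim\mathbb G_N$. Let $A^N$ be the effective diffusivity of the $dN$-dimensional diffusion (1), with $d\times d$ blocks $A^N_{ij}$.

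**Theorem 2 (iterated limits).**

(a) Every solution of (3) converges to a steady state $\nu_\infty$. For arbitrary i.i.d. data, which may depend on $\varepsilon$,
$$\sup_{t\le T}\mathsf d\Big(\rho^\varepsilon_t,\ \rho_0^\varepsilon*\mathcal N\Big(2\int_0^tA(\nu_{u/\varepsilon^2})\,du\Big)\Big)\le C\varepsilon.\tag{4}$$
Hence, if $\rho_0^\varepsilon\to\rho_0$ and the integral in (4) tends to $tA_*$, then $\rho^\varepsilon_t\to\rho_0*\mathcal N(2tA_*)$. This convergence holds in $W_2$ if the initial laws converge in $W_2$.

(b) We have $|A^N_{ij}-\delta_{ij}\bar A_N|\le C/N$, and
$$\limsup_{\varepsilon\to0}\ \mathbb E\sup_{t\le T}\mathsf d\big(\rho_t^{\varepsilon,N},\rho_0^{\varepsilon,N}*\mathcal N(2t\bar A_N)\big)\le CN^{-\kappa}.$$
Every limit point of $\bar A_N$ is an average of $A$ over the minimisers of $F$.

The condition on the integral in (a) is weaker than (A1). It always holds, with $A_*=A(\nu_\infty)$, when $\varrho$ does not depend on $\varepsilon$. Part (b) settles the Kuramoto case left open in [1], since translates of a minimiser have the same diffusivity.

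Convergence of solutions of (3) was proved by Choi, Jeong and Seo [6] for analytic potentials, with singular $W$ allowed. They ask what happens without analyticity. Part (a) covers all smooth potentials.

**Theorem 3 (criterion for commutation).** The following are equivalent.

1. $A$ is constant on $\mathcal S$.
2. There is a matrix $A_*$ such that, for each $T$ and uniformly in the initial condition,
$$\mathbb E\sup_{t\le T}\mathsf d\big(\rho_t^{\varepsilon,N},\rho_0^{\varepsilon,N}*\mathcal N(2tA_*)\big)\to0\quad\text{as }\varepsilon+1/N\to0.\tag{5}$$
3. For all fixed, compactly supported i.i.d. data, the two iterated limits in law of $\rho_1^{\varepsilon,N}$ exist and coincide.

In this case the left side of (5) is at most $C(\varepsilon+N^{-\kappa})^\omega$. Moreover, the rescaled displacements of any fixed number of particles converge in law to independent Brownian motions with covariance $2A_*t$.

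Uniqueness of the steady state is always sufficient for these conditions. It is also necessary when $V=0$.

For one fixed i.i.d. datum $\varrho$, (5) holds with $A_*=A(\nu_\infty)$ as soon as $A$ is constant on $\{\nu\in\mathcal S:F(\nu)\le F(\nu_\infty)\}$.

The last result describes what lies between two different iterated limits. The linearisation of (3) at $\nu^*\in\mathcal S$ is
$$\Lambda z=\Delta z+\operatorname{div}(z\nabla U_{\nu^*}+\nu^*\nabla W*z),$$
acting on mean-zero distributions. Its spectrum is real and discrete (§8). Let $\lambda$ be its largest eigenvalue.

**Theorem 4 (crossover).** Suppose that $\lambda>0$, and that $A$ takes a single value $A_-$ on the steady states with $F<F(\nu^*)$. Take fixed i.i.d. data with $\varrho\bmod\mathbb Z^d=\nu^*$, and put $\tau=\varepsilon^2\log N/(2\lambda)$. Then, as $\varepsilon+1/N\to0$ in any way,
$$\mathbb E\sup_{t\le T}\mathsf d\Big(\rho^{\varepsilon,N}_t,\ \mathcal N\big(2(t\wedge\tau)A(\nu^*)+2(t-\tau)_+A_-\big)\Big)\to0 .$$

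The iterated limits are the endpoints $\tau=\infty$ and $\tau=0$. In between, the diffusivity jumps at a deterministic time. In §8 we verify the hypotheses for the example of [1] and for the Kuramoto model.

Three questions are not settled here. The exponents are not claimed to be optimal in degenerate cases. We do not prove that $\bar A_N$ converges when minimisers have different diffusivities. Finally, with several stable steady states, Theorem 1 reduces the diffusive limit to a metastability problem on the torus, for which see [7, 8, 9].

### 1.4 Method

We use the corrector $\chi$ of the instantaneous empirical measure. The error caused by the motion of this measure is treated by time reversal, following Lyons and Zheng [10].

Out of equilibrium, time reversal leaves a term involving the gradient of the log-density. The usual entropy dissipation estimate only shows that this term is $O(1)$ after rescaling. To show that it vanishes, we prove an $N$-particle Łojasiewicz inequality (Proposition 6) and a finite-length estimate (Proposition 8). These are the main new ingredients.

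Lemma 5 follows Łojasiewicz [11] and Simon [12]. The decomposition into nearly product measures in Proposition 6 is in the spirit of Eldan [13] and Austin [14]. Links between Łojasiewicz-type conditions and uniform log-Sobolev inequalities appear in [15, 16]. A log-Sobolev inequality compares the free energy with its global minimum, whereas Proposition 6 compares the log-density with the nearest critical value. The bootstrap in §8 is the classical instability argument of Guo and Strauss [17].

## 2. Preliminaries

Constants $C,c>0$ never depend on $N$, $\varepsilon$ or the initial condition. We use the following standard facts.

- **(F1)** If $\mu_0\to\nu_0$ in probability as $N\to\infty$, then $\mu_t\to\nu_t$ in probability, locally uniformly in $t$. Here $\nu$ is the unique weak solution of (3). For i.i.d. data, $\rho_t^\varepsilon$ is the law of $\varepsilon Y_{t/\varepsilon^2}$, where $dY=-\nabla U_{\nu_t}(Y)\,dt+\sqrt2\,dB$ and $Y_0\sim\varrho$. See [18].
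- **(F2)** Solutions of (3) are smooth and positive for $t>0$. They are bounded in $C^1$ for $t\ge1$, uniformly in the initial datum. They satisfy $\frac d{dt}F(\nu_t)=-\int|\nabla\log(\nu_t/\pi_{\nu_t})|^2d\nu_t$.
- **(F3)** For fixed $N$, $\varepsilon(X_{t/\varepsilon^2}-X_0)$ converges in law to $\mathcal N(2tA^N)$. For constant vectors $\xi,\xi'$ we have $\xi\cdot A^N\xi'=\langle\mathsf Q\xi,\mathsf Q\xi'\rangle_{L^2(\mathbb G_N)}$, where $\mathsf Q$ projects onto the orthogonal complement of the periodic gradients. See [19].
- **(F4)** Every limit point of the law of the empirical measure under $\mathbb G_N$ is carried by the minimisers of $F$. See [20].

Fix an integer $s>d/2+3$, and let $\mathcal X=H^{-s}(\mathbb T^d)$ with norm $\|\cdot\|$. The map $y\mapsto\delta_y$ is $C^3$ into $\mathcal X$. The set $\mathcal K$ of nonnegative measures of mass at most one is convex and compact in $\mathcal X$, and the norm metrises weak convergence on it.

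The map $m\mapsto W*m$ is bounded from $\mathcal X$ to every $H^k$, and $H^k$ is a Banach algebra for $k>d/2$. Hence $m\mapsto\pi_m\in H^k$ is real analytic. This does not require $V$ or $W$ to be analytic.

Call $u(y,m)$ *regular* if $m\mapsto u(\cdot,m)$ is smooth from $\mathcal X$ into every $H^k$. All derivatives of a regular function are bounded on $\mathbb T^d\times\mathcal K$. The operator $u\mapsto\operatorname{div}(\pi_m\nabla u)=\pi_mL_mu$ is an isomorphism between the mean-zero subspaces of $H^{k+2}$ and $H^k$, and it depends smoothly on $m$. So if $g$ is regular and $\int g(\cdot,m)\,d\pi_m=0$ for all $m$, then $L_mu=g$ has a regular solution. In particular, $\chi$ is regular and $A$ is Lipschitz on $\mathcal K$.

Define the analytic maps
$$R(m)=m-\pi_m,\qquad G(m)=-\log Z_m-\tfrac12\langle m,W*m\rangle .$$
Direct computation gives
$$DG(m)[n]=-\langle R(m),W*n\rangle,\qquad F(\mu)=G(\mu)+\int\log\frac{\mu}{\pi_\mu}\,d\mu.$$
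Thus $\|DG\|\le C\|R\|$, and $G=F$ on $\mathcal S$.

**Lemma 5.** The set $\mathcal C=F(\mathcal S)$ is finite. There are $\gamma\in(\frac12,1)$ and $\omega\in(0,1]$ such that, for all $\mu\in\mathcal P$,
$$\operatorname{dist}(G(\mu),\mathcal C)\le C\|R(\mu)\|^{2\gamma},\qquad\operatorname{dist}(\mu,\mathcal S)\le C\|R(\mu)\|^\omega .$$
If all steady states are nondegenerate, one can take $\omega=1$ and any $\gamma<1$.

*Proof.* Fix $\nu\in\mathcal S$. The derivative $D\pi(\nu)$ is bounded from $\mathcal X$ to $L^2$. So there is a projection $P$ onto finitely many Fourier modes with $\|(\mathrm{Id}-P)D\pi(\nu)\|\le\frac12$. By the inverse function theorem,
$$\Theta(m)=Pm+(\mathrm{Id}-P)R(m)$$
is an analytic diffeomorphism near $\nu$, and $\Theta(\nu)=P\nu$.

For $m$ near $\nu$, put $\bar m=\Theta^{-1}(Pm)$. Then $\|m-\bar m\|\le C\|R(m)\|$. Consequently $\|R\|\le C\|R(m)\|$ on the segment $[m,\bar m]$, and
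$$|G(m)-G(\bar m)|\le C\|R(m)\|^2 .$$

The functions $g_1=G\circ\Theta^{-1}$ and $g_2=\|R\circ\Theta^{-1}\|^2$ are analytic near $P\nu$ in the finite-dimensional space $P\mathcal X$. The gradient and distance inequalities of Łojasiewicz [11] give $\theta\in[\frac12,1)$ and $\omega\in(0,1]$ such that, near $P\nu$,
$$|g_1-g_1(P\nu)|^\theta\le C|\nabla g_1|,\qquad\operatorname{dist}(\cdot,g_2^{-1}(0))\le Cg_2^{\omega/2}.$$
At $Pm$, both $|\nabla g_1|$ and $g_2^{1/2}$ are at most $C\|R(m)\|$. Also, $\Theta^{-1}$ maps the zeros of $g_2$ into $\mathcal S$. Hence, near $\nu$,
$$|G(m)-G(\nu)|\le C\|R(m)\|^{1/\theta},\qquad \operatorname{dist}(m,\mathcal S)\le C\|R(m)\|^\omega.$$

In particular, $G$ is locally constant on $\mathcal S$. Cover $\mathcal S$ by finitely many such neighbourhoods. On the rest of $\mathcal P$, $\|R\|$ is bounded below. This proves the general statement.

At a nondegenerate $\nu$ we have locally $\|m-\nu\|\le C\|R(m)\|$ and $|G(m)-G(\nu)|\le C\|m-\nu\|^2$. This gives the last claim. ∎

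From now on we fix such $\gamma$ and $\omega$, and set $\kappa=\gamma/2$.

## 3. An $N$-particle Łojasiewicz inequality

For $x\in\mathbb T^{dN}$, let $\mu_x=\frac1N\sum_i\delta_{x_i}$ and
$$H(x)=N\langle\mu_x,V+\tfrac12W*\mu_x\rangle .$$
Then $\nabla_iH=\nabla U_{\mu_x}(x_i)$ and $\mathbb G_N\propto e^{-H}$. For a vector field $b$ on $\mathbb T^{dN}$, put
$$\mathcal Db=\operatorname{div}b-\nabla H\cdot b .$$
The generator of (1) is $\mathcal D\nabla$. Norms of vectors in $\mathbb R^{dN}$ are Euclidean.

Let $q$ be a probability density on $\mathbb T^{dN}$ with $\sqrt q$ smooth. Define, on $\{q>0\}$,
$$h_q=\frac1N(\log q+H),\qquad\mathcal I(q)=\frac1N\,\mathbb E_q|\nabla(\log q+H)|^2 .$$
Integration by parts gives
$$\mathbb E_q\mathcal Db=-\mathbb E_q[b\cdot\nabla(\log q+H)].\tag{6}$$

**Proposition 6.** For every such $q$,
$$\mathbb E_q\|R(\mu_x)\|^2\le C(\mathcal I(q)+N^{-1}),\tag{7}$$
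$$\mathbb E_q|h_q-G(\mu_x)|\le C(\mathcal I(q)+N^{-\gamma}),\tag{8}$$
$$\mathbb E_q\operatorname{dist}(h_q,\mathcal C)\le C(\mathcal I(q)+\mathcal I(q)^\gamma+N^{-\gamma}).\tag{9}$$

*Proof of (7).* For $\varphi\in C^\infty(\mathbb T^d)$, let $b=N^{-1}(\nabla\varphi(x_i))_i$ and $S=\mathcal Db=\langle\mu_x,L_{\mu_x}\varphi\rangle$. Then
$$|b|+|\nabla S|\le CN^{-1/2}\|\varphi\|_{C^3}.$$
Apply (6) to $Sb$, using $\mathcal D(Sb)=S^2+b\cdot\nabla S$. Cauchy–Schwarz gives
$$\mathbb E_qS^2\le C\|\varphi\|_{C^3}^2(\mathcal I(q)+N^{-1}).$$
Sum over the real Fourier basis with weights $(1+|k|)^{-2s-4}$. Since $2s-2>d$,
$$\mathbb E_q\|L_{\mu_x}^*\mu_x\|^2_{H^{-s-2}}\le C(\mathcal I(q)+N^{-1}).$$

Given $g\in H^s$ and $\mu\in\mathcal P$, solve $L_\mu\varphi=g-\langle\pi_\mu,g\rangle$ with $\|\varphi\|_{H^{s+2}}\le C\|g\|_{H^s}$. Then $\langle R(\mu),g\rangle=\langle L_\mu^*\mu,\varphi\rangle$. So $\|R(\mu)\|\le C\|L^*_\mu\mu\|_{H^{-s-2}}$, which proves (7).

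*Proof of (8).* Put $\Pi(x)=\prod_i\pi_{\mu_x}(x_i)$. Then $\log\Pi=-H+NG(\mu_x)$, so
$$N(h_q-G(\mu_x))=\log(q/\Pi).$$
We split $q$ into pieces on which $\Pi$ is close to a product density.

*Step 1: a partition of unity.* The set $W*\mathcal P$ is bounded in $H^{s+k}$ for every $k$. Truncating at frequencies of order $N^{1/k}$ shows that it has an $N^{-1}$-net in $H^s$ of cardinality $J$, where $\log J\le C_kN^{d/k}\log(2N)$. Choose $k$ with $d/k<1-\gamma$. We obtain $m_1,\dots,m_J\in\mathcal P$ such that
$$1+\log J\le CN^{1-\gamma},\qquad \min_a r_a(x)\le N^{-1},\quad\text{where } r_a(x)=\|W*(\mu_x-m_a)\|_{H^s}.$$

Define $w_a=e^{-Nr_a^2}/\sum_{a'}e^{-Nr_{a'}^2}$. Pointwise in $x$,
$$\sum_aw_a\big(|\log w_a|+Nr_a^2+|\nabla\log w_a|^2\big)\le CN^{1-\gamma}.\tag{10}$$
Indeed, the first sum is at most $\log J$. The denominator of $w_a$ is at least $e^{-1}$, so $Nr_a^2\le|\log w_a|+1$. The third sum is the variance of $\nabla(Nr_a^2)$ under the weights $w_a$, and $|\nabla(Nr_a^2)|^2\le CNr_a^2$.

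*Step 2: the pieces are nearly products.* Put
$$\alpha_a=\mathbb E_qw_a,\qquad q_a=w_aq/\alpha_a,\qquad\Pi_a=\pi_{m_a}^{\otimes N}.$$
The densities $\pi_m$, $m\in\mathcal P$, are uniformly bounded above and below. By the Holley–Stroock lemma and tensorisation [21, Ch. 5], $\Pi_a$ satisfies a log-Sobolev inequality with a constant independent of $a$ and $N$. Moreover,
$$\nabla_i\log(q_a/\Pi_a)=\nabla_i(\log q+H)+\nabla_i\log w_a+\nabla W*(m_a-\mu_x)(x_i).$$
The last term is at most $Cr_a$. By the log-Sobolev inequality, (10), and the bound $u\log u\ge-1/e$,
$$\sum_a\alpha_a\mathbb E_{q_a}\Big|\log\frac{q_a}{\Pi_a}\Big|\le1+\sum_a\alpha_a\mathbb E_{q_a}\log\frac{q_a}{\Pi_a}\le C(N\mathcal I(q)+N^{1-\gamma}).\tag{11}$$

*Step 3: comparison of $\Pi_a$ with $\Pi$.* With $u=W*(m_a-\mu_x)$,
$$\frac1N\log\frac{\Pi}{\Pi_a}=\langle\mu_x,u\rangle+\log\int e^{-u}d\pi_{\mu_x}=\langle R(\mu_x),u\rangle+O(\|u\|_\infty^2).$$
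Hence
$$|\log(\Pi/\Pi_a)|\le CN(\|R(\mu_x)\|^2+r_a^2).\tag{12}$$

Finally, for each $a$,
$$\log\frac q\Pi=\log\frac{q_a}{\Pi_a}+\log\alpha_a-\log w_a+\log\frac{\Pi_a}\Pi .$$
Take absolute values, integrate against $w_aq$, and sum over $a$. By (7), (10), (11), (12) and $\sum_a\alpha_a|\log\alpha_a|\le\log J$, the result is at most $C(N\mathcal I(q)+N^{1-\gamma})$. This is (8).

*Proof of (9).* Combine (7), (8), Lemma 5 and Jensen's inequality. ∎

## 4. A finite-length estimate

In this section $X_t$ is viewed on $\mathbb T^{dN}$. For $t>0$ it has a smooth positive density $p_t$, and $f_t=p_te^H$ solves $\partial_tf=\mathcal D\nabla f$. Put
$$h_t=N^{-1}\log f_t,\qquad v_t=N^{-1/2}|\nabla\log f_t| .$$
Inside expectations these functions are evaluated at $X_t$. Thus $\mathbb Ev_t^2=\mathcal I(p_t)$.

**Lemma 7.** There is $C_0$ such that $|h_t|\le C_0$ everywhere for $t\ge1$. For every Borel function $\psi\ge0$,
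$$\int_1^\infty\mathbb E[\psi(h_t)v_t^2]\,dt\le\int_{-C_0}^{C_0}\psi(r)\,dr.\tag{13}$$

*Proof.* The function $w=pe^{H/2}$ solves
$$\partial_tw=\Delta w+(\tfrac12\Delta H-\tfrac14|\nabla H|^2)w .$$
The functions $|H|$, $|\Delta H|$ and $|\nabla H|^2$ are at most $CN$. The heat kernel of $\mathbb T^{dN}$ at time $1$ lies between $e^{-CN}$ and $e^{CN}$. Comparison gives $|h_1|\le C_0$, and the maximum principle for $f$ extends this to $t\ge1$.

Since (13) is an inequality between two measures on $[-C_0,C_0]$, it suffices to treat continuous $\psi$. Define $\Phi$ on $[e^{-C_0N},e^{C_0N}]$ by
$$\Phi(e^{-C_0N})=0,\qquad\Phi'(r)=\int_{-C_0}^{N^{-1}\log r}\psi .$$
Then $0\le\Phi(r)\le r\int_{-C_0}^{C_0}\psi$, and
$$\frac d{dt}\int\Phi(f_t)e^{-H}=-\int\Phi''(f_t)|\nabla f_t|^2e^{-H}=-\mathbb E[\psi(h_t)v_t^2].$$
Integrate in time and use $\int f_1e^{-H}=1$. ∎

Taking $\psi=1$ and using (7), we get
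$$\int_1^\infty\mathcal I(p_t)\,dt\le2C_0,\qquad\int_0^T\mathbb E\|R(\mu_t)\|^2dt\le C(1+T/N).\tag{14}$$
By Cauchy–Schwarz, $\int_1^T\mathbb Ev_t\,dt\le C\sqrt T$. We need the following improvement.

**Proposition 8.** For all $T\ge1$, with $C$ independent of $T$,
$$\int_1^T\mathbb Ev_t\,dt\le C(1+\sqrt T\,N^{-\kappa}).$$

*Proof.* Write $\ell(r)=\operatorname{dist}(r,\mathcal C)$. By Lemma 7, $\ell(h_t)\le C_1$ for $t\ge1$. Let $K\ge1$ be a large constant, and let $KN^{-\gamma}\le\delta\le C_1$.

Choose a smooth $\zeta:\mathbb R\to[0,1]$ that equals $1$ on $\{\delta\le\ell\le2\delta\}$, vanishes outside $\{\delta/2\le\ell\le4\delta\}$, and satisfies $|\zeta'|\le C/\delta$. Put
$$\alpha_t=\mathbb E\zeta(h_t)^2,\qquad\psi=(\zeta+2\zeta'/N)^2.$$
Since $\mathcal C$ is finite and $N\delta\ge1$, we have $\int(\psi+\zeta^2)\le C\delta$.

Suppose that $\alpha_t\ge e^{-N\delta/8}$, and let $q=\zeta(h_t)^2p_t/\alpha_t$. Then
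$$N(h_q-h_t)=\log\zeta(h_t)^2-\log\alpha_t .$$
Jensen's inequality gives $0\le\mathbb E_q\log\zeta(h_t)^{-2}\le\log(1/\alpha_t)$. Hence
$$\mathbb E_q|h_q-h_t|\le2N^{-1}\log(1/\alpha_t)\le\delta/4 .$$
Since $\ell(h_t)\ge\delta/2$ on $\{q>0\}$, it follows that $\mathbb E_q\ell(h_q)\ge\delta/4$. If $K$ is large enough, (9) forces $\mathcal I(q)\ge c\delta^{1/\gamma}$.

On the other hand, on $\{q>0\}$,
$$\nabla(\log q+H)=\Big(1+\frac{2\zeta'(h_t)}{N\zeta(h_t)}\Big)\nabla\log f_t,$$
so $\alpha_t\mathcal I(q)\le\mathbb E[\psi(h_t)v_t^2]$. Whatever the size of $\alpha_t$, we therefore have
$$\alpha_t\le C\delta^{-1/\gamma}\,\mathbb E[\psi(h_t)v_t^2]+e^{-N\delta/8}.$$
By (13), $\int_1^T\alpha_t\,dt\le C\delta^{1-1/\gamma}+Te^{-N\delta/8}$. Cauchy–Schwarz and (13) now give
$$\int_1^T\mathbb E[\zeta(h_t)^2v_t]\,dt\le\Big(C\delta\int_1^T\alpha_t\,dt\Big)^{1/2}\le C\delta^{1-\frac1{2\gamma}}+C\sqrt{T\delta}\,e^{-N\delta/16}.$$

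Sum over $\delta=2^jKN^{-\gamma}\le C_1$, $j\ge0$. Since $\gamma>\frac12$, the sum is at most $C+C\sqrt{T/N}$. The remaining event $\{\ell(h_t)\le KN^{-\gamma}\}$ contributes at most $C\sqrt{TN^{-\gamma}}$, again by Cauchy–Schwarz and (13). ∎

**Lemma 9.** Let $b$ be a $C^2$ vector field on $\mathbb T^{dN}$ with $|b|\le N^{-1/2}$. For $T\ge1$,
$$\mathbb E\sup_{1\le t\le T}\Big|\int_1^t\mathcal Db(X_u)\,du\Big|\le C(1+\sqrt T\,N^{-\kappa}).$$

*Proof.* The density $p_t$ is smooth and positive for $t\in[1,T]$. By the time reversal formula [22], $\hat X_r=X_{T-r}$, $0\le r\le T-1$, solves
$$d\hat X_r=(-\nabla H+2\nabla\log f_{T-r})(\hat X_r)\,dr+\sqrt2\,d\hat B_r ,$$
where $\hat B$ is a Brownian motion in the filtration of $\hat X$.

The Stratonovich integral $J_t=\int_1^tb(X)\circ dX$ is a limit of symmetric Riemann sums, so it changes sign when the path is reversed. Converting it to Itô form in each direction gives
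$$J_t=\sqrt2\int_1^tb(X)\cdot dB+\int_1^t\mathcal Db(X_u)\,du,$$
$$-J_t=\sqrt2\int_{T-t}^{T-1}b(\hat X)\cdot d\hat B+\int_1^t(\mathcal Db+2b\cdot\nabla\log f_u)(X_u)\,du .$$
Add the two identities. By Doob's inequality, the stochastic integrals contribute at most $C\sqrt{T/N}$. Since $|b\cdot\nabla\log f_u|\le v_u$, Proposition 8 bounds the remaining term. ∎

## 5. Proof of Theorem 1

Let $\mu_x^i=\mu_x-N^{-1}\delta_{x_i}\in\mathcal K$ and $\mu^i_t=\mu^i_{X_t}$. The measure $\mu^i_x$ does not depend on $x_i$. Since $\nabla W(0)=0$, we have exactly $\nabla_iH=\nabla U_{\mu^i_x}(x_i)$.

**Lemma 10.** Let $u$ be regular and $g=L_mu$. Then
$$\int_0^tg(X^i_r,\mu^i_r)\,dr=-\sqrt2\int_0^t\nabla_yu(X^i_r,\mu^i_r)\cdot dB^i_r+\mathcal R_t,$$
where $\mathbb E\sup_{t\le T}|\mathcal R_t|\le C(1+\sqrt T\,N^{-\kappa})$, with $C$ independent of $T$.

*Proof.* Let $\tilde u(x)=u(x_i,\mu_x^i)$. Let $b$ be $\nabla\tilde u$ with its $i$-th block replaced by zero. For $j\ne i$, the chain rule gives $|\nabla_j\tilde u|+|\Delta_j\tilde u|\le C/N$. Hence
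$$|b_j|\le C/N,\qquad|b|\le CN^{-1/2},\qquad|\mathcal Db|\le C.\tag{15}$$
Also $\mathcal D\nabla\tilde u=g(x_i,\mu_x^i)+\mathcal Db$. Itô's formula gives the stated identity with
$$\mathcal R_t=\tilde u(X_t)-\tilde u(X_0)-\sqrt2\int_0^tb\cdot dB-\int_0^t\mathcal Db\,dr .$$
The function $\tilde u$ is bounded, and Doob's inequality controls the stochastic integral. For the last integral use (15) on $[0,1]$ and Lemma 9 afterwards. ∎

**Part (b).** Put
$$M^i_t=\sqrt2\,\varepsilon\int_0^{t/\varepsilon^2}\sigma(X^i_r,\mu^i_r)\,dB^i_r .$$
These martingales are orthogonal, and their brackets have bounded time derivatives. Apply Lemma 10 on $[0,T/\varepsilon^2]$ to the components of $\chi$, for which $g=\nabla U_m$. Together with (1), this gives the bound on the displacement.

Next apply Lemma 10 with $g$ an entry of $\sigma\sigma^T-A(m)$. This function is regular and has mean zero under $\pi_m$. Using also $|A(\mu^i_r)-A(\mu_r)|\le C/N$, we get
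$$\mathbb E\sup_{t\le T}|[M^i]_t-2\Sigma_t|\le C(\varepsilon+N^{-1}).\tag{16}$$

**Part (a).** Fix $\xi\in\mathbb R^d$ and put
$$e^j_t=e^{\mathrm i\xi\cdot(\varepsilon X^j_0+M^j_t)},\qquad \bar e_t=\frac1N\sum_je_t^j,\qquad k_t=\xi\cdot\Sigma_t\xi,\qquad g_t^j=\tfrac12\xi\cdot[M^j]_t\xi-k_t .$$
By Itô's formula, $\bar e_t=\bar e_0-\int_0^t\bar e\,dk+r_t$, where
$$r_t=\frac{\mathrm i}N\sum_j\int_0^te^j\,\xi\cdot dM^j-\frac1N\sum_j\int_0^te^j\,dg^j .$$
By orthogonality, the first term has expected supremum at most $C|\xi|N^{-1/2}$.

In the second term, write $\int_0^t e^jdg^j=e^j_tg^j_t-\int_0^t g^jde^j$. The Burkholder–Davis–Gundy inequality in $L^1$ bounds the expected supremum of this expression by $C(1+|\xi|)^2\,\mathbb E\sup_{t\le T}|g_t^j|$. With (16) we obtain
$$\mathbb E\sup_{t\le T}|r_t|\le C(1+|\xi|)^4(\varepsilon+N^{-1/2}).$$

Solving the linear equation for $\bar e$ gives
$$\bar e_t-\bar e_0e^{-k_t}=r_t-\int_0^te^{-(k_t-k_u)}r_u\,dk_u .$$
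Since $k$ is nondecreasing, the modulus of the right side is at most $2\sup_{u\le t}|r_u|$.

Now $\bar e_0e^{-k_t}$ is the characteristic function of $\rho_0^{\varepsilon,N}*\mathcal N(2\Sigma_t)$. By part (b),
$$\mathbb E\sup_{t\le T}|\hat\rho^{\varepsilon,N}_t(\xi)-\bar e_t|\le C|\xi|(\varepsilon+N^{-\kappa}).$$
Integrating against $(1+|\xi|)^{-d-5}$ proves (a).

**Part (c).** By (14),
$$\int_0^T\mathbb E\|R(\mu_{t/\varepsilon^2})\|^2dt\le C(\varepsilon^2+N^{-1}).$$
Apply Lemma 5, the Lipschitz continuity of $A$, and Jensen's inequality.

The exponents in the nondegenerate case are those of Lemma 5. ∎

## 6. Proof of Theorem 2

**Part (a).** Apply (6) with $q=p_t$ and $b=N^{-1}(\nabla\varphi(x_i))_i$. This gives
$$\Big|\frac d{dt}\mathbb E\langle\mu_t,\varphi\rangle\Big|\le\|\nabla\varphi\|_\infty\,\mathbb Ev_t .$$
By Proposition 8, the curve $(\mathbb E\mu_t)_{1\le t\le T}$ has length at most $C(1+\sqrt TN^{-\kappa})$ in $\mathcal X$.

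Take i.i.d. data and let $N\to\infty$, using (F1) and the lower semicontinuity of length. Then let $T\to\infty$. Since (3) gives $\|\partial_t\nu_t\|\le C$ on $[0,1]$, we obtain
$$\int_0^\infty\|\partial_t\nu_t\|\,dt\le C.\tag{17}$$
So $\nu_t$ converges. In the same way (14) gives $\int_0^\infty\|R(\nu_t)\|^2dt\le C$, so the limit lies in $\mathcal S$.

Estimate (4) follows by letting $N\to\infty$ in Theorem 1(a).

For the $W_2$ statement, apply Itô's formula to $Y_t+\chi(Y_t,\nu_t)$, with $Y$ as in (F1). The only drift is $D_m\chi[\partial_t\nu_t]$, whose time integral is bounded by (17). So $\varepsilon(Y_{t/\varepsilon^2}-Y_0)$ is a martingale with bracket at most $Ct$, plus a term bounded by $C\varepsilon$. Its fourth moment is bounded uniformly in $\varepsilon$. If the initial laws converge in $W_2$, the second moments of $\rho^\varepsilon_t$ are therefore uniformly integrable, and weak convergence implies $W_2$ convergence.

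**Part (b).** For a unit vector $e\in\mathbb R^d$, let $\xi^{i,e}\in\mathbb R^{dN}$ have $e$ in block $i$ and zeros elsewhere. Write
$$\xi^{i,e}+\nabla[e\cdot\chi(x_i,\mu_x^i)]=a^{i,e}+b^{i,e}.$$
Here $a^{i,e}$ equals $\sigma(x_i,\mu^i_x)^Te$ in block $i$ and vanishes elsewhere, and $b^{i,e}$ satisfies (15).

The corrector equation says that $\mathcal Da^{i,e}=0$. So $a^{i,e}$ is orthogonal to gradients in $L^2(\mathbb G_N)$, and $\mathsf Q\xi^{i,e}=a^{i,e}+\mathsf Qb^{i,e}$. By (15),
$$\langle a^{i,e},\mathsf Qb^{j,e'}\rangle=\langle a^{i,e},b^{j,e'}\rangle=O(1/N),\qquad\langle\mathsf Qb^{i,e},\mathsf Qb^{j,e'}\rangle=O(1/N).$$
Under $\mathbb G_N$, the conditional law of $x_i$ given the other coordinates is $\pi_{\mu^i_x}$. Hence
$$\langle a^{i,e},a^{j,e'}\rangle=\delta_{ij}\int e\cdot A(\mu_x^i)e'\,d\mathbb G_N=\delta_{ij}\,e\cdot\bar A_Ne'+O(1/N).$$
With (F3), this proves the bound on $A^N$.

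For fixed $N$, the process on the torus is uniformly ergodic. So $\mathbb E\sup_{t\le T}|\Sigma_t-t\bar A_N|\to0$ as $\varepsilon\to0$, and Theorem 1(a) gives the second bound. The statement about limit points follows from (F4) and the continuity of $A$. ∎

## 7. Proof of Theorem 3

We first show that the system spends a negligible fraction of its time above an energy level it has already reached. This holds on arbitrarily long time scales.

**Lemma 11.** Along a sequence $N\to\infty$, suppose that $\mu_0$ converges in probability to a deterministic $\nu_0$. Let $c=F(\nu_\infty)$ and $\mathcal S_c=\{\nu\in\mathcal S:F(\nu)\le c\}$. For any $T_N\to\infty$,
$$\frac1{T_N}\int_0^{T_N}\mathbb E\operatorname{dist}(\mu_t,\mathcal S_c)\,dt\to0 .$$

*Proof.* Fix $L\ge1$. By (14), there is $u_N\in[L,2L]$ with $\mathcal I(p_{u_N})\le2C_0/L$. By (8) and (F1),
$$\limsup_N\mathbb E|h_{u_N}-c|\le C/L+\sup_{t\ge L}|G(\nu_t)-c|.$$
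The right side tends to $0$ as $L\to\infty$.

Fix $\delta>0$. The quantity
$$\int(f_t-e^{N(c+\delta)})_+e^{-H}=\mathbb E\big(1-e^{N(c+\delta-h_t)}\big)_+$$
is nonincreasing in $t$, by Jensen's inequality and the invariance of $e^{-H}$. So, for all $t\ge2L$,
$$(1-e^{-N\delta})\,\mathbb P(h_t>c+2\delta)\le\mathbb P(h_{u_N}>c+\delta).$$
Letting $N\to\infty$ and then $L\to\infty$, we see that the average of $\mathbb P(h_t>c+2\delta)$ over $[1,T_N]$ tends to $0$.

By (8) and (14), the averages of $\mathbb E|h_t-G(\mu_t)|$ and of $\mathbb E\|R(\mu_t)\|^2$ also tend to $0$. Thus every limit point of the time-averaged law of $\mu_t$ is carried by $\{R=0,\ G\le c\}=\mathcal S_c$. Compactness of $\mathcal P$ finishes the proof. ∎

*Proof of Theorem 3.*

(1 ⇒ 2). Theorem 1(a) and (c) give (5), with the stated rate. The convergence of tagged particles follows from Theorem 1(b), (c) and the martingale central limit theorem [23, Theorem 7.1.4].

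(2 ⇒ 3). The inner limits exist by (F1) and (F3). Also $\rho_0^{\varepsilon,N}\to\delta_0$ uniformly in $N$. So the joint limit is $\mathcal N(2A_*)$, and both iterated limits equal it.

(3 ⇒ 1). For $\nu\in\mathcal S$, take $\varrho=\nu\mathbf 1_{[0,1)^d}$. If $N\to\infty$ first, the limit is $\mathcal N(2A(\nu))$, by (4). If $\varepsilon\to0$ first, the inner limit does not depend on $\nu$, by (F3). Hence $A(\nu)$ does not depend on $\nu$.

If $V=0$, the uniform measure is a steady state with $A=\mathrm{Id}$. By (2), $A(\nu)=\mathrm{Id}$ forces $\nabla\chi=0$, hence $\nabla U_\nu=0$. So a steady state with $A(\nu)=\mathrm{Id}$ is uniform, and condition 1 is equivalent to uniqueness.

The last assertion of the theorem follows from Theorem 1(a) and Lemma 11 with $T_N=T/\varepsilon^2$. ∎

## 8. Proof of Theorem 4, and examples

Work along any sequence with $\varepsilon\to0$ and $N\to\infty$. Put
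$$t_N=\frac{\log N}{2\lambda},\qquad \vartheta_t=N^{-1/2}e^{\lambda t}=e^{\lambda(t-t_N)},\qquad z_t=\mu_t-\nu^*.$$

**Step 1: the linearised flow.** Let $\mathcal A\phi=-\operatorname{div}(\nu^*\nabla\phi)$. Then $\Lambda z=-\mathcal A(z/\nu^*+W*z)$. On mean-zero distributions, the inner product $(z,z')=\langle z,\mathcal A^{-1}z'\rangle$ is equivalent to that of $H^{-1}$, and
$$(\Lambda z,z')=-\langle z/\nu^*+W*z,\ z'\rangle.\tag{18}$$
So the elliptic operator $\Lambda$ is self-adjoint for this inner product, is bounded above, and has compact resolvent. Its semigroup has norm $e^{\lambda t}$ there.

Since $\Lambda-\Delta$ has order one, $e^{t\Lambda}$ satisfies the Sobolev smoothing estimates of the heat semigroup for $t\le1$. Combining the two facts, for all $t>0$,
$$\|e^{t\Lambda}z\|\le Ce^{\lambda t}\|z\|,\qquad\|e^{t\Lambda}z\|\le C(1+t^{-1/2})e^{\lambda t}\|z\|_{H^{-s-1}}.\tag{19}$$

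**Step 2: before time $t_N$.** By Itô's formula,
$$dz=(\Lambda z+Q(z))\,dt+d\mathsf M,\qquad Q(z)=\operatorname{div}(z\nabla W*z),$$
where $\langle\mathsf M_t,\varphi\rangle=\frac{\sqrt2}N\sum_i\int_0^t\nabla\varphi(X^i)\cdot dB^i$. We have $\|Q(z)\|_{H^{-s-1}}\le C\|z\|^2$. Summing over Fourier modes, and using $s>d/2+3$, gives
$$\mathbb E\|z_0\|^2\le C/N,\qquad\mathbb E\sup_{u\le t}\|\mathsf M_u\|_{H^{2-s}}^2\le Ct/N .$$

Duhamel's formula for $z-\mathsf M$ yields
$$z_t=y_t+\int_0^te^{(t-u)\Lambda}Q(z_u)\,du,\qquad y_t=e^{t\Lambda}z_0+\mathsf M_t+\int_0^te^{(t-u)\Lambda}\Lambda\mathsf M_u\,du .$$
Since $\lambda>0$, these bounds show that $K_N=\sup_{t\ge0}\|y_t\|/\vartheta_t$ satisfies $\mathbb EK_N\le C$.

Work on the event $\{K_N\le K\}$, which has probability at least $1-C/K$. If $\|z_u\|\le2K\vartheta_u$ for all $u\le t$, then (19) gives $\|z_t-y_t\|\le C_2K^2\vartheta_t^2$. By continuity,
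$$\|z_t\|\le2K\vartheta_t,\qquad\|z_t-y_t\|\le C_2K^2\vartheta_t^2\qquad\text{whenever }C_2K\vartheta_t<1.\tag{20}$$
The condition in (20) holds on $[0,t_N]$ except on a final interval whose length is bounded in terms of $K$. So on this event
$$\int_0^{t_N}|A(\mu_t)-A(\nu^*)|\,dt\le C_K.\tag{21}$$

**Step 3: the unstable mode is excited.** Let $\phi$ be $\mathcal A^{-1}$ applied to an eigenvector for $\lambda$. It is smooth and nonconstant, and $\langle\Lambda z,\phi\rangle=\lambda\langle z,\phi\rangle$. Hence $\langle y_t,\phi\rangle=\vartheta_t\Xi_t$, where
$$\Xi_t=\sqrt N\langle z_0,\phi\rangle+\sqrt N\int_0^te^{-\lambda u}\,d\langle\mathsf M_u,\phi\rangle .$$
The variable $\Xi_0$ is asymptotically Gaussian by the central limit theorem. The bracket of $\Xi$ is bounded. For fixed $r$, (F1) gives
$$[\Xi]_{t_N-r}=2\int_0^{t_N-r}e^{-2\lambda u}\langle\mu_u,|\nabla\phi|^2\rangle\,du\to\lambda^{-1}\langle\nu^*,|\nabla\phi|^2\rangle>0$$
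in probability. Since $\exp(\mathrm i\xi\Xi_t+\frac12\xi^2[\Xi]_t)$ is a bounded martingale, $\Xi_{t_N-r}$ converges in law to a nondegenerate Gaussian variable $\Xi_*$. The law of $\Xi_*$ does not depend on $r$.

**Step 4: the energy drops near time $t_N$.** Tested against a smooth function, $\mu_t$ is a uniformly Lipschitz process plus a martingale whose bracket grows at rate $O(1/N)$. So the processes $(\mu_{(t_N+t)_+})_{t\in\mathbb R}$ are tight in $C(\mathbb R,\mathcal P)$. Every subsequential limit $\bar\nu$ is almost surely a solution of (3) on all of $\mathbb R$.

By (20), with probability at least $1-C/K$ we have $\|\bar\nu_t-\nu^*\|\le2Ke^{\lambda t}$ whenever $C_2Ke^{\lambda t}<1$. So $\bar\nu_t\to\nu^*$ almost surely as $t\to-\infty$.

By (20) and Step 3, for $r$ large in terms of $K$,
$$\mathbb P(\bar\nu\equiv\nu^*)\le\liminf_N\mathbb P\big(|\langle z_{t_N-r},\phi\rangle|<e^{-2\lambda r}\big)\le\frac CK+\mathbb P\big(|\Xi_*|\le(1+CK^2)e^{-\lambda r}\big).$$
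Letting $r\to\infty$ and then $K\to\infty$ shows that $\bar\nu$ is almost surely nonconstant.

By (F2), the limits of $\bar\nu_t$ as $t\to\pm\infty$ hold in the uniform norm, and the total dissipation is positive. Therefore $F(\bar\nu_\infty)<F(\nu^*)$ almost surely.

**Step 5: after time $t_N$.** Along the subsequence, use Skorokhod's representation to make $\mu_{t_N}\to\bar\nu_0$ almost surely. The empirical measure is a Markov process, so we can apply Lemma 11 conditionally on $\mu_{t_N}$. By Step 4, $A=A_-$ on the corresponding set $\mathcal S_c$. Dominated convergence gives
$$\varepsilon^2\int_{t_N}^{t_N+T/\varepsilon^2}\mathbb E|A(\mu_t)-A_-|\,dt\to0 .$$
Every subsequence has a further subsequence along which this holds, so it holds along the whole sequence. Together with (21) and $\tau=\varepsilon^2t_N$, it gives
$$\mathbb E\sup_{t\le T}\big|\Sigma_t-(t\wedge\tau)A(\nu^*)-(t-\tau)_+A_-\big|\to0 .$$
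Since $\mathbb E\,\mathsf d(\rho_0^{\varepsilon,N},\delta_0)\to0$, Theorem 1(a) completes the proof. ∎

### Examples

Let $d=1$, $W=-\beta\cos2\pi y$ and $V=-\beta\eta\cos2\pi y$. Steady states are proportional to $e^{a\cos2\pi(y-y_0)}$. Their diffusivity is $I_0(a)^{-2}$, where $I_k$ denotes the modified Bessel function [1, §1.9].

**The Kuramoto model: $\eta=0$, $\beta>2$.** The steady states are the uniform measure and a circle of minimisers with parameter $a>0$ [24, Proposition 6.1]. At $\nu^*=1$ we have $\lambda=2\pi^2(\beta-2)$. By Theorem 4, the diffusivity is $1$ until time
$$\tau=\frac{\varepsilon^2\log N}{4\pi^2(\beta-2)},$$
and $I_0(a)^{-2}$ afterwards.

**The non-commuting example of [1]: $0<\eta<1$.** Self-consistency allows us to take $y_0=0$, with $a\in\mathbb R$ solving
$$a=\beta\big(\eta+I_1(a)/I_0(a)\big).$$
There is exactly one positive root $a^{\min}$, and it gives the unique minimiser. Beyond the phase transition there are also negative roots, none equal to $-a^{\min}$ [1, §§1.9 and 4]. Let $\nu^*$ correspond to a negative root $a^*$ of least free energy. Then the minimiser is the only steady state with lower energy.

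Put $S=\int\sin^2(2\pi y)\,d\nu^*$. Integration by parts gives $S=I_1(a^*)/(a^*I_0(a^*))$, so $\beta S=1-\beta\eta/a^*>1$. For $z=\nu^*\sin2\pi y$, formula (18) gives $(\Lambda z,z)=\beta S^2-S>0$. Thus $\lambda>0$ and Theorem 4 applies. The two different diffusivities found in [1], namely $I_0(a^*)^{-2}$ and $I_0(a^{\min})^{-2}$, are observed before and after time $\varepsilon^2\log N/(2\lambda)$ respectively.
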